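\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bs}{\bm{\sigma}}
\renewcommand{\phi}{\varphi}

\title{Maximum Planar Subgraph is NP-Hard to Approximate within $0.722$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Maximum Planar Subgraph} problem asks for a planar subgraph of a given graph with as many edges as possible. It has been known since the 1990s that it is NP-hard to approximate within $1-\epsilon$ for some unspecified $\epsilon>0$. We prove that it is NP-hard to approximate within $0.722$, even in bipartite graphs. The same factor holds for (i) maximizing the number of triangular faces of a plane subgraph, for which only NP-hardness was known, and (ii) finding a largest subgraph in any fixed proper minor-closed class that contains the series-parallel graphs. For subgraphs of treewidth at most $k$, a variant of the reduction gives hardness $O(1/\sqrt{k})$.

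The reduction turns planarity into a recursive constraint on a coverage problem, and its analysis is that of a branching process. For the promise problem it produces, the factor $0.722$ cannot be lowered to $0.696$.
\end{abstract}

\section{Introduction}

\emph{Maximum Planar Subgraph} (MPS) is a classical problem of graph optimization and graph drawing: given a simple graph, keep as many edges as possible subject to planarity. By Euler's formula, a spanning forest is a $\frac13$-approximation. C\u{a}linescu, Fernandes, Finkler and Karloff~\cite{CFFK} obtained the ratio $\frac49$ by computing a largest triangular cactus with a matroid parity algorithm.

Chalermsook and Schmid~\cite{CS} introduced the companion problem \emph{Maximum Planar Triangles} (MPT), in which one chooses a subgraph and a plane drawing of it with as many triangular faces as possible. Chalermsook, Schmid and Uniyal~\cite{CSU} proved a tight bound on the cactus number of plane graphs, which gives the ratio $\frac16$ for MPT, and they drew attention to how little is known about the approximability of both problems. C\u{a}linescu and Uniyal~\cite{CU} later raised the ratio for MPS to $\frac49+\frac1{747}$.

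Much less is known about the limits of approximation. MPS was shown to be Max SNP-hard in~\cite{CFFK}, which excludes the ratio $1-\epsilon$ for some small $\epsilon>0$. To our knowledge this has not been improved, so a $0.99$-approximation had not been ruled out. For MPT, even an approximation scheme had not been ruled out.

\subsection{Our Results}

We show that in the worst case a polynomial-time algorithm must lose more than a quarter of the optimum, unless $\mathrm{P}=\mathrm{NP}$. We call a graph \emph{series-parallel} if it has treewidth at most two. Such graphs are planar.

\begin{theorem}\label{thm:main}
For every fixed $t\ge4$, there is a polynomial-time algorithm that turns a 3-CNF formula $\phi$ into a bipartite graph $G$ with sides $W$ and $C$, where $|W|\le10^{-5}|C|$, such that the following hold.
\begin{itemize}
\item If $\phi$ is satisfiable, then $G$ has a series-parallel subgraph in which every vertex of $C$ has degree two. This subgraph has $2|C|$ edges.
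\item If $\phi$ is unsatisfiable, then every subgraph of $G$ that contains no subdivision of $K_t$ has at most $1.4439\,|C|$ edges.
\end{itemize}
\end{theorem}

Since $1.4439<2\cdot0.722$, we get the following.

\begin{corollary}
It is NP-hard to approximate MPS within $0.722$, even in bipartite graphs. The same holds if the planar graphs are replaced by any fixed proper minor-closed class that contains all series-parallel graphs.
\end{corollary}

This covers series-parallel subgraphs, subgraphs embeddable in a fixed surface, and subgraphs of treewidth at most $k$ for each $k\ge2$. A small change to the instance handles triangular faces.

\begin{corollary}\label{cor:mpt}
It is NP-hard to approximate MPT within $0.722$.
\end{corollary}

For richer classes of graphs, the hardness factor tends to zero.

\begin{theorem}\label{thm:tw}
For every fixed $k>36$, it is NP-hard to approximate within $6/\sqrt{k}$ the maximum number of edges in a subgraph of treewidth at most $k$. The same holds for $K_{k+2}$-minor-free subgraphs.
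\end{theorem}

The proofs also say something about where the difficulty of MPS lies.
\begin{enumerate}
\item It does not require triangles, or any property of plane drawings. The only property of planar graphs used in the unsatisfiable case is that their topological minors are sparse.
\item It appears already when the intended solution consists of large copies of $K_{2,r}$. Choosing these copies is a coverage problem under a planarity constraint. We show that this problem is hard to approximate within $0.444$, well below the threshold $1-1/e$ of ordinary maximum coverage.
\end{enumerate}

\paragraph{Related work:}
C\u{a}linescu, Fernandes, Kaul and Zelikovsky~\cite{CFKZ} gave a $\frac7{12}$-approximation for the maximum series-parallel subgraph. Their algorithm is built from \emph{spruces}, which are essentially copies of $K_{2,r}$ of unbounded size. Here the same graphs are the source of hardness.

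We borrow two ideas. Lemma~\ref{lem:tests} is a fractional form of Feige's hardness theorem for maximum coverage~\cite{Feige}, and we prove it only because we need this particular form. Composing coverage instances along a tree, so that a cheating solution behaves like a branching process that tends to die out, comes from the lower bounds for Group Steiner Tree of Halperin et al.~\cite{HKKSW} and Halperin and Krauthgamer~\cite{HK}. What is new is the way planarity is made to enforce such a composition, and the analysis of the solutions that partly escape it.

\subsection{Overview of Techniques}

Our graph has a small set $W$ of \emph{hubs} and a large set $C$ of \emph{clients}. A client can always keep one edge. If it keeps two, it becomes a path between two hubs. Any number of clients can use the same pair of hubs, but the pairs in use must form a planar graph. So the task is essentially to choose a planar graph on $W$ that has an edge inside the neighborhood of as many clients as possible.

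To control this planar graph, we arrange the hubs in levels and give each hub a \emph{menu} of independent random pairs of earlier hubs. Suppose that a hub is joined to members of two different pairs of its menu. Suppressing the hub then creates an edge between two independent random vertices. A sparse graph contains few such edges, so almost every hub is confined to one pair of its menu. This lets a hub choose one label, as a variable does in Feige's reduction. It already gives hardness $1-\frac1{2e}+\epsilon\approx0.816$.

To go further, we use a second consequence of planarity. A hub that is joined to \emph{both} members of a pair makes that pair an edge of the graph on the earlier hubs. We take the pairs in the menus to be the potential edges of the previous level, so that the constraint repeats from level to level. The pairs that can serve a client are the leaves of a random tree of such dependencies. A solution can now do two things at a hub. It can use one edge, which needs no support from the previous level but wastes half of the hub's capacity. Or it can use two edges, but then the leaves it supplies come in clusters and serve the same clients repeatedly. A weighted sum over four levels bounds every mixture of the two.

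\paragraph{Organization of the paper:}
Section~\ref{sec:overview} gives the construction and derives Theorem~\ref{thm:main} from a sequence of lemmas. These are proved in Sections~\ref{sec:construction}--\ref{sec:bound} and Appendix~\ref{sec:missing}. Section~\ref{sec:strength} shows that the gap in Theorem~\ref{thm:main} is nearly tight, and proves Corollary~\ref{cor:mpt} and Theorem~\ref{thm:tw}. Section~\ref{sec:conclusion} lists open problems.

\section{Overview of the Proof}\label{sec:overview}

Fix $t$. By a theorem of Mader~\cite{Mader}, there is a constant $d=d(t)$ such that every graph with no subdivision of $K_t$ is $d$-degenerate. Recall that a $d$-degenerate graph has an orientation with all out-degrees at most $d$.

The reduction has two constant parameters: an error $\eta=10^{-5}$, and a large integer $N$ that is chosen last. Constants hidden in $O(1/N)$ never depend on $N$ or on $\phi$.

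\subsection*{Step 1: Coverage Tests}

All that we need from the theory of probabilistically checkable proofs is the following lemma, proved in Appendix~\ref{sec:missing}.

\begin{lemma}[Tests]\label{lem:tests}
For every $\eta\in(0,1)$ there are a finite set $\Sigma$ and a polynomial-time algorithm that turns a 3-CNF formula $\phi$ into a set $X$ and a list of subsets of $X\times\Sigma$, called \emph{tests}. The size of a test is bounded in terms of $\eta$. If $T$ denotes a uniformly random member of the list, then:
\begin{enumerate}
\item[(T1)] $\Pr[a\in T]=1/|X|$ for every $a\in X\times\Sigma$.
\item[(T2)] If $\phi$ is satisfiable, there is a map $\ell:X\to\Sigma$ such that every test contains a pair $(x,\ell(x))$.
\item[(T3)] If $\phi$ is unsatisfiable, then for every $p:X\times\Sigma\to[0,1]$,
\[
\E\Big[1-\prod_{a\in T}(1-p(a))\Big]\le 1-\exp\Big(-\E\sum_{a\in T}p(a)\Big)+\eta .
\]
\end{enumerate}
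\end{lemma}

\subsection*{Step 2: Hubs, Links and Clients}

We define \emph{hubs} and \emph{links} on levels $0,1,2,3,4$. A link has two distinct hubs as its \emph{ends}, numbered $0$ and $1$. A link on level $j$ also has a \emph{name} in $(X\times\Sigma)^j$. Links are auxiliary objects and will not be edges of $G$.

Level $0$ consists of $2N$ hubs, paired into $N$ disjoint links with the empty name. For $j=1,\dots,4$ we define:
\begin{itemize}
\item \textbf{Hubs.} A hub on level $j$ is a triple $w=(\bx,\tau,i)$. Here $\bx\in X^j$, the number $i\in\{1,\dots,N\}$ is the \emph{copy index}, and $\tau$ assigns to each $\bs\in\Sigma^j$ a link $\tau(\bs)$ on level $j-1$ with name $((x_1,\sigma_1),\dots,(x_{j-1},\sigma_{j-1}))$. Every such triple is a hub. The links $\tau(\bs)$ are the \emph{entries} of $w$. Entries with different $\bs$ count as different entries.
\item \textbf{Links.} A link on level $j$ is a triple $(w,\bs,b)$, where $w=(\bx,\tau,i)$ is a hub on level $j$, $\bs\in\Sigma^j$ and $b\in\{0,1\}$. It has \emph{owner} $w$, \emph{parent} $\tau(\bs)$, \emph{side} $b$ and name $((x_1,\sigma_1),\dots,(x_j,\sigma_j))$. Its end $0$ is $w$, and its end $1$ is end $b$ of its parent.
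\end{itemize}
Let $W_j$ be the set of hubs on level $j$, and let $W=W_0\cup\dots\cup W_4$.

\paragraph{The random tree:}
Choose sides $b_1,\dots,b_4\in\{0,1\}$ uniformly and independently. The root is a uniformly random link on level $0$. Each node $e$ on a level $j\le3$ draws a fresh random test $T$ and gets one child for each $a\in T$. This child is drawn, uniformly and independently, from the links that have parent $e$, side $b_{j+1}$, and the name of $e$ followed by $a$. We reserve the word \emph{leaf} for nodes on level $4$. Two nodes are \emph{incomparable} if neither lies on the path from the root to the other.

\paragraph{The graph $G$:}
There are $O(|X|^4)$ hubs and links. The tree is generated by boundedly many uniform choices, from sets whose sizes take boundedly many polynomially bounded values (see Section~\ref{sec:construction}). So we can list all outcomes in polynomial time, and their probabilities have a polynomially bounded common denominator $Q$. We may take $Q\ge10^5|W|$. For each outcome of probability $m/Q$ we create $m$ \emph{clients}, and we join each of them to both ends of every leaf of its tree. These are all the edges of $G$, and $C$ is the set of clients. Thus $G$ is constructed deterministically, and the tree of a uniformly random client is the random tree above.

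\begin{lemma}[Completeness]\label{lem:complete}
If $\phi$ is satisfiable, then $G$ has a series-parallel subgraph in which every client has degree two.
\end{lemma}

For the unsatisfiable case we use two facts about the construction.

\begin{lemma}[Spreading]\label{lem:spread}
Let $1\le j\le4$, and let $F$ be a graph on $W$ whose degeneracy is bounded independently of $N$ and $\phi$.
\begin{enumerate}
\item[(a)] Each link on level $j$ is a node of the random tree with probability $1/(2|W_j|)$.
\item[(b)] Only an $O(1/N)$ fraction of the hubs in $W_j$ have an end of one entry that is equal, or adjacent in $F$, to an end of another entry.
\item[(c)] The probability that the random tree has two incomparable nodes whose owners are equal, or adjacent in $F$, is $O(1/N)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Branching]\label{lem:branch}
Let $\phi$ be unsatisfiable. Condition on the sides, and on a given link $e$ of level at most $3$ being a node. Let $Z=\sum_fZ_f$, where $f$ ranges over the children of $e$, and $Z_f$ is a non-negative integer determined by the subtree rooted at $f$. Then
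\[
\Pr[Z\ge1]\le1-\exp(-\E Z)+\eta .
\]
\end{lemma}

\subsection*{Step 3: Reduction to Markings}

This step removes all graph theory from the problem. Suppose that some links on levels $1$ to $4$ are \emph{marked}, each as either \emph{single} or \emph{double}. Let $S_j$ and $D_j$ be the expected numbers of single and of double nodes on level $j$ of the random tree. The marking is \emph{valid} if
\begin{enumerate}
\item[(M1)] $2S_j+D_j\le1$ for $j=1,\dots,4$, and
\item[(M2)] every double link on level $2$, $3$ or $4$ has a marked parent.
\end{enumerate}

\begin{lemma}[Reduction to markings]\label{lem:marking}
For every subgraph $H$ of $G$ with no subdivision of $K_t$, there is a valid marking such that
\[
|E(H)|/|C|\le1+\Pr[\text{some leaf is marked}]+O(1/N).
\]
\end{lemma}

\paragraph{A warm-up:}
By (M1), the expected number of marked leaves is at most $1$. If $\phi$ is unsatisfiable, Lemma~\ref{lem:branch} at the root and Jensen's inequality bound the probability of a marked leaf by $1-1/e+\eta$. This gives hardness $0.817$ without using (M2).

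\subsection*{Step 4: Trading Single Links against Double Links}

The warm-up can only be tight if nearly all marked leaves are double. By (M2), such leaves appear only below marked nodes, so they tend to appear together. Quantifying this gives the final bound.

\begin{lemma}\label{lem:bound}
If $\phi$ is unsatisfiable, then every valid marking satisfies
\[
\Pr[\text{some leaf is marked}]\le1-\exp(-0.5867)+4\eta<0.44389 .
\]
\end{lemma}

Choose $N$ so that the error term in Lemma~\ref{lem:marking} is at most $10^{-5}$. Then Lemmas~\ref{lem:complete}, \ref{lem:marking} and~\ref{lem:bound} prove Theorem~\ref{thm:main}.

\section{Properties of the Construction}\label{sec:construction}

By induction, the number $M_j$ of links on level $j$ with a given name does not depend on the name. We have $M_0=N$, and for $j\ge1$,
\begin{equation}\label{eq:count}
M_j=2N\,M_{j-1}^{|\Sigma|^j},\qquad |W_j|=|X|^jM_j/2 .
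\end{equation}
Among the links on level $j$ with a given name, each combination of a side and an admissible parent occurs exactly $M_j/(2M_{j-1})$ times.

\subsection{Completeness (Proof of Lemma~\ref{lem:complete})}

Take $\ell$ from (T2). Call a link \emph{true} if every pair in its name has the form $(x,\ell(x))$. We build an auxiliary graph in which the ends of every true link are adjacent.

Start with the matching formed by the links on level $0$, and add the other hubs level by level. For a hub $w=(\bx,\tau,i)$ on level $j$, let $\bs=(\ell(x_1),\dots,\ell(x_j))$. The entry $\tau(\bs)$ is true, so its ends are already adjacent. Join $w$ to both of them. This adds the two true links owned by $w$.

The root of every tree is true, and by (T2) every true node on a level $j\le3$ has a true child. So every client has a true leaf. Join the client to both ends of one such leaf.

Each new vertex was joined to the two ends of an existing edge, so the resulting graph has treewidth at most two. Its edges at the clients form the required subgraph of $G$.\qed

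\subsection{Spreading (Proof of Lemma~\ref{lem:spread})}

(a) A link on level $0$ is the root with probability $1/M_0$. Consider a link on level $j\ge1$, and condition on its parent being a node. This event is independent of $b_j$ and of the test drawn by the parent. By (T1), the link then becomes a node with probability
\[
\frac12\cdot\frac1{|X|}\cdot\frac{2M_{j-1}}{M_j}.
\]
Multiplying over the levels gives $1/(|X|^jM_j)$, which equals $1/(2|W_j|)$ by~\eqref{eq:count}.

(b) Take a uniformly random link with a given name. We claim that each of its ends equals any given hub with probability at most $1/N$. This is clear on level $0$. On later levels it holds for the owner, whose copy index is uniform. It holds for the other end by induction, because given the side, the parent is uniform among the links with its name.

Orient $F$ with out-degrees at most $d'$, where $d'$ is its degeneracy. Given $\bx$, the entries of a uniformly random hub are independent, and each is uniform among the links with the required name. Let $z$ and $z'$ be specified ends of two different entries. Given $z$, the probability that $z'$ is $z$ or an out-neighbor of $z$ is at most $(d'+1)/N$. Take a union bound over the at most $4|\Sigma|^{2j}$ ordered choices.

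(c) The tests are drawn independently of the links, so we may reveal the sides and all tests first. This fixes the shape of the tree and the names of its nodes, whose number is bounded in terms of $\eta$. Take two incomparable positions $P$ and $P'$. Draw the links at $P$ and at all proper ancestors of $P$ and $P'$, and then draw the link at $P'$. The copy index of its owner is uniform and independent of the earlier choices. So this owner is the owner at $P$, or one of its out-neighbors, with probability at most $(d'+1)/N$. Take a union bound over the ordered pairs $(P,P')$.\qed

\subsection{Branching (Proof of Lemma~\ref{lem:branch})}

For $a\in X\times\Sigma$, let $p(a)$ be the probability that a child $f$ of $e$ drawn for $a$ has $Z_f\ge1$. Given the test $T$ of $e$, the subtrees of the children are independent, and the law of the subtree for $a$ does not depend on $T$. Hence $\Pr[Z\ge1]=\E[1-\prod_{a\in T}(1-p(a))]$ and $\E Z\ge\E\sum_{a\in T}p(a)$. Now apply (T3).\qed

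\section{Reduction to Markings (Proof of Lemma~\ref{lem:marking})}\label{sec:marking}

We regard the clients as level $5$. The \emph{menu} of a client consists of its leaves, and the menu of a hub on a level $j\ge1$ consists of its entries. Let $U(v)$ be the set of ends of the links in the menu of $v$. Two distinct hubs of $U(v)$ form a \emph{stray pair} of $v$ if they are not the two ends of any link in that menu.

\paragraph{Peeling off the levels:}
Let $H_5=H$. For $j=4,3,\dots,0$ we define a simple graph $H_j$ on $W_0\cup\dots\cup W_j$. For each vertex $v$ on level $j+1$, let $R(v)$ be the set of neighbors of $v$ in $H_{j+1}$ that lie in $U(v)$. If $|R(v)|\ge2$, then $v$ \emph{selects} one pair from $R(v)$, and it selects a stray pair if $R(v)$ contains one. The edges of $H_j$ are the selected pairs.

Each vertex selects at most one pair. So $H_{j+1}$ contains the graph obtained from $H_j$ by subdividing every edge once. By induction, no $H_j$ contains a subdivision of $K_t$, and so each $H_j$ is $d$-degenerate.

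A vertex on level $j+1$ is \emph{bad} if one of its stray pairs is an edge of $H_j$, or if it is a hub two of whose entries share an end. Otherwise it is \emph{good}.

\begin{claim}\label{cl:bad}
On each of the levels $1,\dots,5$, the fraction of bad vertices is $O(1/N)$.
\end{claim}

\begin{proof}
A stray pair of a hub consists of ends of different entries. So for hubs on level $j+1$ the claim is Lemma~\ref{lem:spread}(b) with $F=H_j$.

For clients, we show that every stray pair consists of the owners of two incomparable nodes. Lemma~\ref{lem:spread}(c) with $F=H_4$ then finishes the proof. Here we use that all nodes on one level of a tree have the same side.

Suppose first that $b_2=b_3=b_4=1$. Then end $1$ of every leaf is end $b_1$ of the root. This hub lies in no stray pair, so a stray pair consists of the owners of two leaves.

Otherwise, let $j^*\in\{1,2,3\}$ be largest with $b_{j^*+1}=0$. End $1$ of every leaf is the owner of its ancestor on level $j^*$. So the hubs of a stray pair own two distinct nodes, each on level $j^*$ or $4$. If these nodes were comparable, one would be a leaf and the other its ancestor on level $j^*$. The two hubs would then be the ends of that leaf, and the pair would not be stray.
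\end{proof}

Call a link on level $j$ \emph{alive} if its ends are adjacent in $H_j$.

\begin{claim}\label{cl:good}
If $v$ is good, then $|R(v)|\le2$. If equality holds, then $R(v)$ consists of the ends of an alive link in the menu of $v$.
\end{claim}

\begin{proof}
The set $R(v)$ contains no stray pair, since $v$ would have selected one and would be bad. The links in the menu of $v$ form a bipartite graph on $U(v)$. For a good hub they form a matching, and for a client each of them has exactly one end in $W_4$. So any three hubs of $U(v)$ include a stray pair, and $|R(v)|\le2$. If $|R(v)|=2$, then $R(v)$ is the pair of ends of a link in the menu. That link is alive because $v$ selects this pair.
\end{proof}

For a client $v$, the set $R(v)$ is its whole neighborhood in $H$. The degrees of clients are bounded in terms of $\eta$, so the two claims give
\begin{equation}\label{eq:alive}
|E(H)|/|C|\le1+\Pr[\text{some leaf is alive}]+O(1/N).
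\end{equation}

\paragraph{The marking:}
We go through the good hubs $w$ in order of increasing level. The ends of the entries of $w$ are all distinct, so $w$ owns exactly $|R(w)|$ alive links.
\begin{itemize}
\item If $w$ owns one alive link, mark it as single.
\item If $w$ owns two, then by Claim~\ref{cl:good} they have a common parent, and this parent is alive. Mark both as double if $w$ is on level $1$ or the parent is marked.
\end{itemize}
Property (M2) holds by construction. Give weight $2$ to single links and weight $1$ to double links. Each hub owns total weight at most $2$, so (M1) follows from Lemma~\ref{lem:spread}(a).

If no node of the tree has a bad owner, then by induction on the level, every alive node other than the root is marked. A hub on level $j$ owns $2|\Sigma|^j$ links. So by Claim~\ref{cl:bad} and Lemma~\ref{lem:spread}(a), the expected number of nodes with a bad owner is $O(1/N)$. We may therefore replace ``alive'' by ``marked'' in~\eqref{eq:alive}.\qed

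\section{The Bound for Markings (Proof of Lemma~\ref{lem:bound})}\label{sec:bound}

A marked node \emph{survives} if it is a leaf or has a double child that survives. Let $A_j$ and $B_j$ be the expected numbers of surviving single and surviving double nodes on level $j$. A \emph{source} is a surviving node that is single or lies on level $1$. The expected number of sources is
\[
\Lambda=A_1+A_2+A_3+A_4+B_1 .
\]

Suppose that some leaf is marked. Start there, and move to the parent as long as the current node is double and not on level $1$. By (M2), every node visited is marked and survives, so we stop at a source. Now apply Lemma~\ref{lem:branch} at the root, with $Z$ the number of sources, and average over the root and the sides. By Jensen's inequality,
\begin{equation}\label{eq:root}
\Pr[\text{some leaf is marked}]\le1-\exp(-\Lambda)+\eta .
\end{equation}
It remains to show that $\Lambda\le0.5867+3\eta$.

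\paragraph{One level:}
For $0<\kappa\le\kappa'$, put $\psi(\kappa,\kappa')=\kappa'-\kappa-\kappa\ln(\kappa'/\kappa)$. For all $s\ge0$,
\begin{equation}\label{eq:tangent}
\kappa'\,(1-\exp(-s))\le\kappa s+\psi(\kappa,\kappa'),
\end{equation}
because the right side is the tangent to the concave left side at $s=\ln(\kappa'/\kappa)$. We use the weights
\[
\kappa_1=1,\qquad\kappa_2=\tfrac{19}{20},\qquad\kappa_3=\tfrac56,\qquad\kappa_4=\tfrac12 .
\]

Let $1\le j\le3$. Condition on the sides and on a marked link $e$ on level $j$ being a node. Let $s(e)$ be the expected number of its surviving double children. By Lemma~\ref{lem:branch}, $e$ survives with probability at most $1-\exp(-s(e))+\eta$. We apply~\eqref{eq:tangent} with $\kappa=\kappa_{j+1}$, taking $\kappa'=1$ if $e$ is single and $\kappa'=\kappa_j$ if $e$ is double. The sum of $s(e)$ over the marked nodes on level $j$ has expectation $B_{j+1}$. Therefore
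\begin{align}
A_j+\kappa_jB_j
&\le\kappa_{j+1}B_{j+1}+\psi(\kappa_{j+1},1)\,S_j+\psi(\kappa_{j+1},\kappa_j)\,D_j+\eta\,(S_j+D_j)\notag\\
&\le\kappa_{j+1}B_{j+1}+\lambda_j+\eta,\label{eq:level}
\end{align}
where $\lambda_j=\max\{\frac12\psi(\kappa_{j+1},1),\ \psi(\kappa_{j+1},\kappa_j)\}$. The second inequality uses (M1).

\paragraph{Summing over the levels:}
Every marked leaf survives, so $A_4+\kappa_4B_4=S_4+\frac12D_4\le\frac12$. We add this to~\eqref{eq:level} for $j=1,2,3$. The terms with $B_2$, $B_3$ and $B_4$ cancel, and we get
\[
\Lambda\le\tfrac12+\lambda_1+\lambda_2+\lambda_3+3\eta .
\]
The table lists the relevant values, rounded up.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $\frac12\psi(\kappa_{j+1},1)$ & $\psi(\kappa_{j+1},\kappa_j)$\\
\hline
$1$ & $0.00064$ & $0.00128$\\
$2$ & $0.00737$ & $0.00748$\\
$3$ & $0.07672$ & $0.07793$\\
\hline
\end{tabular}
\end{center}
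Thus $\Lambda\le0.5867+3\eta$. By~\eqref{eq:root}, the probability of a marked leaf is at most $1-\exp(-0.5867)+4\eta$. Finally, $\exp(-0.5867)>0.55615$.\qed

\section{On the Strength of Our Result}\label{sec:strength}

\subsection{The Gap is Nearly Tight}

Unless $\mathrm{P}=\mathrm{NP}$, the constant $1.4439$ in Theorem~\ref{thm:main} cannot be lowered below $2-e^{-1/2}>1.393$. This follows from a simple rounding algorithm.

\begin{proposition}\label{prop:alg}
Let $G$ be bipartite with sides $W$ and $C$. Suppose that $G$ has a series-parallel subgraph in which every vertex of $C$ has degree two. Then a series-parallel subgraph with at least $(2-e^{-1/2})|C|$ edges can be found in polynomial time.
\end{proposition}

\begin{proof}
In the promised subgraph, suppress the vertices of $C$ and merge parallel edges. The result is series-parallel, so it has an orientation with out-degrees at most two. Hence the following system, with a variable $y_{uv}\ge0$ for each ordered pair of distinct vertices of $W$, is feasible:
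\[
\sum_vy_{uv}\le2\quad(u\in W),\qquad\sum_{u,v\in N_G(c)}y_{uv}\ge1\quad(c\in C).
\]
Find a solution. Each $u\in W$ independently picks at most one pair $uv$, with probability $y_{uv}/2$ for each $v$. Every component of the graph of picked pairs has at most one cycle, so this graph is series-parallel. The set $N_G(c)$ contains no picked pair with probability
\[
\prod_{u\in N_G(c)}\Big(1-\frac12\sum_{v\in N_G(c)}y_{uv}\Big)\le e^{-1/2}.
\]
Join each $c$ to both vertices of a picked pair if possible, and to one neighbor otherwise. The treewidth stays at most two, and the expected number of edges at $C$ is as required. The method of conditional expectations removes the randomness.
\end{proof}

\subsection{Triangular Faces (Proof of Corollary~\ref{cor:mpt})}

Take $G$ from Theorem~\ref{thm:main} with $t=5$. Form $G'$ by replacing each client $c$ with two adjacent vertices $c'$ and $c''$, both joined to all neighbors of $c$.

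If $\phi$ is satisfiable, draw the subgraph given by the theorem in the plane. Each client is the middle of a path $z\,c\,z'$. Replace this path with the two triangles $zc'c''$ and $z'c'c''$, drawn in a thin strip around it. This gives at least $2|C|$ triangular faces.

Now let $\phi$ be unsatisfiable, and let $H'$ be a plane subgraph of $G'$. Every triangle of $G'$ has the form $zc'c''$ with $z\in W$. Let $H\subseteq G$ consist of the edges $zc$ for which $zc'c''$ bounds a face of $H'$. The map $c\mapsto c'$ embeds $H$ in $H'$, so $H$ is planar. A triangle bounds two faces only if it is a component of $H'$, and there are at most $|W|$ such triangles. So $H'$ has at most $|E(H)|+|W|<1.444\,|C|$ triangular faces.\qed

\subsection{Larger Treewidth (Proof of Theorem~\ref{thm:tw})}

Take $t=k+2$ and $\eta=1/k^2$. Graphs of treewidth at most $k$ have no $K_t$ minor, and graphs with no $K_t$ minor have no subdivision of $K_t$. So one reduction proves both statements.

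\paragraph{The construction:}
We repeat Step~2 with levels $0,\dots,k$, without sides, and with links that keep all the ends of their parents. Level $0$ has no hubs and one link, which has no ends. Hubs on the other levels are defined as before. A link on level $j\ge1$ is a pair $(w,\bs)$. Its $j$ ends are $w$ and the ends of its parent $\tau(\bs)$. The leaves are the nodes on level $k$, and each client is joined to all ends of its leaves. Let $\Delta$ be a bound, independent of $N$ and $\phi$, on the degrees of the clients.

The counts~\eqref{eq:count} lose their factors of $2$. With this change, the proofs of Lemmas~\ref{lem:spread} and~\ref{lem:branch} apply to all $k$ levels, and the probability in Lemma~\ref{lem:spread}(a) becomes $1/|W_j|$.

If $\phi$ is satisfiable, join each hub to all ends of its entry $\tau(\ell(x_1),\dots,\ell(x_j))$, and each client to all ends of one true leaf. By induction, the ends of a true link form a clique. Each new vertex is thus joined to a clique of size at most $k$. So $G$ has a subgraph of treewidth at most $k$ with $k|C|$ edges.

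From now on, let $\phi$ be unsatisfiable and let $H\subseteq G$ contain no subdivision of $K_t$. We show that $|E(H)|<6\sqrt k\,|C|$.

\paragraph{The marking:}
Call a hub $z$ \emph{close} to a hub $w$ if $z$ is an end of an entry of $w$, and $z$ and $w$ have a common neighbor in $H$. If $w\in W_j$ has distinct close hubs $z,z'$ from two different entries, it selects one such pair. It also fixes common neighbors $c$ of $w,z$ and $c'$ of $w,z'$. Let $F_j$ be the graph of the selected pairs, on the hubs of the levels before $j$.

We claim that $F_j$ is $2d\Delta^2$-degenerate. Take a subgraph $F$ of $F_j$, and for each of its edges fix a hub $w$ that selected it. Let each client that is not isolated in $H$ independently pick a uniformly random neighbor in $H$. Keep an edge of $F$ if its clients $c$ and $c'$ both pick its hub $w$. This has probability at least $\Delta^{-2}$. Represent a kept edge by the path $z\,c\,w\,c'\,z'$, or by $z\,c\,z'$ if $c=c'$. The interiors of these paths are pairwise disjoint and avoid $V(F)$. So the kept edges form a graph with no subdivision of $K_t$, which has at most $d|V(F)|$ edges. Hence $|E(F)|\le d\Delta^2|V(F)|$, which proves the claim.

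By Lemma~\ref{lem:spread}(b), all but an $O(1/N)$ fraction of the hubs in $W_j$ have pairwise disjoint entries and select no pair. Call these hubs good. For a good hub $w$, at most one entry $\tau(\bs)$ contains a hub close to $w$. If there is one, we mark $(w,\bs)$. The expected number of marked nodes is then at most $1$ on each level.

Next, let each client select, if it can, two of its neighbors in $H$ that own incomparable nodes of its tree. The graph of these pairs has a subdivision in $H$, so it is $d$-degenerate. By Lemma~\ref{lem:spread}(a) and~(c), with probability $1-O(1/N)$ a random client selects no pair and all owners in its tree are good. The neighbors in $H$ of such a client own nodes on one path from the root. The owner of the first of these nodes is close to the owners of all the others, so all the others are marked. Hence
\begin{equation}\label{eq:height}
|E(H)|/|C|\le1+\E h+O(1/N),
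\end{equation}
where $h$ is the largest number of marked nodes on a path from the root.

\paragraph{Bounding $h$:}
The \emph{rank} of a marked node is the number of marked nodes on its path from the root, itself included. It is determined by the link, since a link determines its ancestors. Fix $r\le k$. For $1\le g\le r$, let $m_g$ be the expected number of nodes of rank $g$. Let $n_g$ be the expected number of those whose subtree contains a node of rank $r$. Then $\sum_gm_g\le k$, $n_r=m_r$ and $\Pr[h\ge r]\le n_1$.

Let $g<r$ and $i=r-g$. At each node of rank $g$, apply Lemma~\ref{lem:branch} to the number of its descendants that are counted by $n_{g+1}$. Each node counted by $n_{g+1}$ has exactly one ancestor of rank $g$. So~\eqref{eq:tangent} with $\kappa=i^2$ and $\kappa'=(i+1)^2$ gives
\[
(i+1)^2n_g\le i^2n_{g+1}+\big(\psi(i^2,(i+1)^2)+(i+1)^2\eta\big)\,m_g\le i^2n_{g+1}+3m_g .
\]
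Here we used $\psi(i^2,(i+1)^2)=2i+1-2i^2\ln(1+1/i)\le2$. Summing over $g$ yields $r^2n_1\le3k$. Therefore
\[
\E h\le\sum_{r\ge1}\min\{1,3k/r^2\}\le\int_0^\infty\min\{1,3k/r^2\}\,dr=2\sqrt{3k}.
\]
For large $N$, inequality~\eqref{eq:height} now gives $|E(H)|/|C|\le2+2\sqrt{3k}<6\sqrt k$.\qed

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have not determined the approximation threshold of MPS. Assuming $\mathrm{P}\ne\mathrm{NP}$, it is at least $\frac49+\frac1{747}$ by~\cite{CU} and at most $0.722$. By Proposition~\ref{prop:alg}, hardness $0.696$ would need intended solutions of a different shape. Ours have about two edges per vertex, whereas a triangulation has about three. Can the extra density be used to prove hardness $\frac23$?

On the algorithmic side, our instances have no triangles, so a triangular cactus in them is no better than a spanning forest. Does MPS have a $\frac23$-approximation in bipartite graphs? Finally, a spanning forest is a $\frac1k$-approximation for subgraphs of treewidth at most $k$. Theorem~\ref{thm:tw} leaves open where the best ratio lies between $1/k$ and $O(1/\sqrt k)$.

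\appendix

\section{Missing Proofs}\label{sec:missing}

\subsection{Proof of Lemma~\ref{lem:tests}}

We use the standard hardness of Label Cover. It follows from the PCP theorem~\cite{ALMSS,AS}, in the regular form given in~\cite{Feige}, and from parallel repetition~\cite{Raz}.

\begin{theorem}\label{thm:lc}
For every $\delta>0$ there are finite sets $\Sigma,\Gamma$ and positive integers $d_X,d_Y$ with the following property. From a 3-CNF formula $\phi$ one can compute in polynomial time a simple bipartite graph with sides $X$ and $Y$, with all degrees in $X$ equal to $d_X$ and all degrees in $Y$ equal to $d_Y$, together with a map $\pi_{xy}:\Sigma\to\Gamma$ for each edge $xy$. Say that labelings $\ell:X\to\Sigma$ and $\ell':Y\to\Gamma$ satisfy $xy$ if $\pi_{xy}(\ell(x))=\ell'(y)$. If $\phi$ is satisfiable, some labelings satisfy all edges. Otherwise, any labelings satisfy at most a $\delta$ fraction of the edges.
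\end{theorem}

Apply this with $\delta$ so small that $(1+\ln(1/\eta))\sqrt\delta\le\eta$. To draw a test, choose $y\in Y$ uniformly, and for each $\gamma\in\Gamma$ choose an independent uniform neighbor $x_\gamma$ of $y$. The test is
\[
T=\{(x_\gamma,\sigma):\gamma\in\Gamma,\ \pi_{x_\gamma y}(\sigma)=\gamma\}.
\]
The list has one member for each of the $|Y|\,d_Y^{|\Gamma|}$ outcomes, and $|T|\le|\Sigma||\Gamma|$.

\paragraph{(T1):}
The pair $(x,\sigma)$ lies in $T$ exactly when $y$ is a neighbor of $x$ and $x_\gamma=x$ for $\gamma=\pi_{xy}(\sigma)$. This has probability $d_X/(|Y|d_Y)=1/|X|$.

\paragraph{(T2):}
If $\ell$ and $\ell'$ satisfy all edges, then $T$ contains $(x_\gamma,\ell(x_\gamma))$ for $\gamma=\ell'(y)$.

\paragraph{(T3):}
Let $s_x=\sum_\sigma p(x,\sigma)$, and let $s$ be the average of $s_x$ over $X$. By (T1), $s=\E\sum_{a\in T}p(a)$. We may assume that $s\le\ln(1/\eta)$, since otherwise the right side of (T3) exceeds $1$. Define
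\[
q_{y\gamma}=\E_x\min\Big\{1,\sum_{\sigma:\,\pi_{xy}(\sigma)=\gamma}p(x,\sigma)\Big\},\qquad
r_y=\sum_\gamma q_{y\gamma},\qquad\mu_y=\max_\gamma q_{y\gamma},
\]
where $x$ is a uniform neighbor of $y$. By regularity, $\E_yr_y\le s$. We claim that
\begin{equation}\label{eq:product}
\E\Big[\prod_{a\in T}(1-p(a))\ \Big|\ y\Big]\ge\prod_\gamma(1-q_{y\gamma})\ge\exp(-r_y)-\mu_y .
\end{equation}
The first inequality follows from the union bound and the independence of the $x_\gamma$. The second is trivial if $\mu_y=1$. Otherwise, the bound $1-q\ge\exp(-q/(1-q))$ shows that the middle product is at least $\exp(-r_y/(1-\mu_y))$. By convexity, $\exp(-r_y)\le(1-\mu_y)\exp(-r_y/(1-\mu_y))+\mu_y$. This proves~\eqref{eq:product}.

It remains to bound $\E_y\mu_y$. Call $x$ \emph{heavy} if $s_x>1/\sqrt\delta$. At most an $s\sqrt\delta$ fraction of $X$ is heavy, so heavy vertices contribute at most $s\sqrt\delta$ to $\E_y\mu_y$. Label each $y$ with a $\gamma$ that attains $\mu_y$. Label the vertices of $X$ at random, so that each $x$ that is not heavy gets each $\sigma$ with probability at least $\sqrt\delta\,p(x,\sigma)$. The expected fraction of satisfied edges is at least $\sqrt\delta\,(\E_y\mu_y-s\sqrt\delta)$, and by Theorem~\ref{thm:lc} it is at most $\delta$. Hence $\E_y\mu_y\le(1+s)\sqrt\delta\le\eta$.

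Averaging~\eqref{eq:product} over $y$ and using Jensen's inequality gives $\E\prod_{a\in T}(1-p(a))\ge\exp(-s)-\eta$, which is (T3).\qed

\end{document}
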